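\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\bV}{\mathbf V}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title[Selection of phase separating solutions]{A selection principle for phase separating solutions of two component systems in general domains}
\author{Claude}
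\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which sign-changing solutions $w$ of the scalar limit problem are produced by a two component Gross--Pitaevskii system as the coupling $\beta$ tends to infinity. The dimension is arbitrary, and nothing is assumed about the nodal set of $w$ or the kernel of its linearization. We prove that, to first order, the system is governed by the limit energy minus a multiple of $\beta^{-1/4}\int_{\{w=0\}}|\nabla w|^{3/2}$. This gives a necessary condition and a sufficient condition for $w$ to be a limit, and an exact criterion when potentials of size $o(\beta^{-1/4})$ are allowed. Non-degenerate solutions are always limits, degenerate ones need not be, and on a manifold of solutions only critical points of the above integral are selected.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
Standing waves of two mutually repelling Bose--Einstein condensates are described by
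\begin{equation}\label{s}
\left\{\begin{aligned}
&-\Delta u=f_1(x,u)-\beta uv^2,\quad -\Delta v=f_2(x,v)-\beta vu^2 &&\text{in }\Omega,\\
&u,v\ge 0\ \text{ in }\Omega,\qquad u=v=0 &&\text{on }\partial\Omega .
\end{aligned}\right.
\end{equation}
In the Gross--Pitaevskii model $f_i(x,\cdot)$ is a cubic polynomial. Here $\Omega\subset\R^N$, $N\ge2$, is a bounded smooth domain, and we only assume that
\[
f_i\in C^2(\overline\Omega\times[0,\infty)),\qquad f_i(x,0)=0 .
\]
As $\beta\to\infty$, bounded solutions converge along subsequences to a pair $(w^+,w^-)$, where
\begin{equation}\label{p}
-\Delta w=f(x,w):=f_1(x,w^+)-f_2(x,w^-)\ \text{ in }\Omega,\qquad w=0\ \text{ on }\partial\Omega;
\end{equation}
see \cite{NTTV,TT,DWZ,SZ}.

Kowalczyk, Pistoia and Vaira \cite{KPV} asked whether every solution of the limit problem arises in this way. Certain minimax and least energy solutions do \cite{NTTV2,D}, and so do non-degenerate radial ones \cite{CS}. The main theorem of \cite{KPV} gives a positive answer, with rate $\beta^{-1/4}$, under the following hypotheses: $N=2$ and $f_1=f_2$; the nodal set is a regular simple closed curve inside $\Omega$; and the linearized operator is invertible in $\Omega$ and in each of the two nodal domains. The extension to higher dimensions is conjectured there, and Sourdis \cite{S} proved a corresponding linear estimate. Related constructions in $\R^N$ and for Lotka--Volterra systems are in \cite{EFPV} and \cite{DD,LT}.

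We remove all these hypotheses, including invertibility in $\Omega$. The answer to the question is then negative in general. It depends on a term of order $\beta^{-1/4}$ which is invisible in \eqref{p}, and which we identify.

\subsection{Statement of the result}
Put $\eps=\beta^{-1/4}$ and let $J(w)=\int_\Omega\big(\frac12|\nabla w|^2-\int_0^wf(x,s)\,ds\big)$ be the energy of \eqref{p}. Let $\bV=(V_1,V_2)$ be the one dimensional profile recalled in section \ref{sec:ode}, and set
\[
\sigma=2\int_\R V_1^2V_2^2>0 .
\]

\begin{definition}
Let $\Gamma(w)$ be the set of interior points where $w=0$ and $\nabla w\ne0$, and let $\nu=\nabla w/|\nabla w|$. We define
\begin{equation}\label{defP}
\cP(w)=\int_{\Gamma(w)}|\nabla w|^{3/2},\qquad
\cP'(w)\phi=\int_{\Gamma(w)}\Big(\frac32|\nabla w|^{1/2}\partial_\nu\phi-\frac12|\nabla w|^{-1/2}\,D^2w(\nu,\nu)\,\phi\Big).
\end{equation}
\end{definition}
By Lemma \ref{lem:P}, for solutions of equations like \eqref{p} these integrals converge absolutely, and the second is the derivative of the first. If $w$ changes sign then $\cP'(w)w=\frac32\cP(w)>0$.

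\begin{definition}
Let $w$ be a sign-changing solution of \eqref{p}. Let $\varphi_1,\dots,\varphi_k$, $k\ge0$, be a basis of the Dirichlet kernel of $\cL=-\Delta-f_s(x,w)$. Choose $\rho=(\rho_1,\dots,\rho_k)$, smooth and compactly supported in $\{w\neq0\}$, with $\int\rho_i\varphi_j=\delta_{ij}$. For small $\xi\in\R^k$ let $(w_\xi,\lambda)$ be the unique solution near $(w,0)$ of
\begin{equation}\label{wxi}
-\Delta w_\xi=f(x,w_\xi)+\lambda\cdot\rho,\qquad w_\xi|_{\partial\Omega}=0,\qquad \int_\Omega(w_\xi-w)\rho=\xi
\end{equation}
(see section \ref{sec:red}). The \emph{reduced energy} is the $C^1$ function
\[
\Phi_\eps(\xi)=J(w_\xi)-\sigma\eps\,\cP(w_\xi).
\]
We also write $\xi(u,v)=\int_\Omega(u-v-w)\rho$ and $\ell=(\cP'(w)\varphi_1,\dots,\cP'(w)\varphi_k)$.
\end{definition}

By \eqref{s} \emph{with potentials} $p=(p_1,p_2)$ we mean the system in which $f_i(x,s)$ is replaced by $f_i(x,s)+p_i(x)s$. We write $\|p\|=\|p\|_{C^1(\overline\Omega)}$. Our main result is the following.

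\begin{theorem}\label{thm:main}
Let $w$ be any sign-changing solution of \eqref{p}. There are $C,\tau,\xi_0>0$ and a function $\omega(\eps)\to0$ such that the following holds for all small $\eps$.
\begin{itemize}
\item[(a)] If $(u,v)$ solves \eqref{s} with potentials $\|p\|\le\eps$, and $\|u-w^+\|_\infty+\|v-w^-\|_\infty\le\tau$, then $\xi=\xi(u,v)$ satisfies
\[
|\nabla\Phi_\eps(\xi)|\le C\|p\|+\eps\,\omega(\eps).
\]
\item[(b)] For every $|\xi|\le\xi_0$ there are potentials with $\|p\|\le C(|\nabla\Phi_\eps(\xi)|+\eps\,\omega(\eps))$ for which \eqref{s} has a positive solution with $\xi(u,v)=\xi$.
\item[(c)] If $k=0$, then \eqref{s} itself has a positive solution. If $k\ge1$ and $\cO\subset\{|\xi|<\xi_0\}$ is an open set with
\[
|\nabla\Phi_\eps|>\eps\,\omega(\eps)\ \text{ on }\partial\cO,\qquad \deg(\nabla\Phi_\eps,\cO,0)\ne0,
\]
then \eqref{s} itself has a positive solution with $\xi(u,v)\in\cO$.
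\end{itemize}
The solutions in (a), and those constructed in (b) and (c), satisfy
\begin{align}
\|u-w_\xi^+\|_{C^\alpha(\overline\Omega)}+\|v-w_\xi^-\|_{C^\alpha(\overline\Omega)}&\le C\beta^{-(1-\alpha)/4},&&0\le\alpha<1,\label{rate1}\\
\|u-w_\xi^+\|_{C^{2,\alpha}(\{|w_\xi|\ge\eta\})}+\|v-w_\xi^-\|_{C^{2,\alpha}(\{|w_\xi|\ge\eta\})}&\le C_{\alpha,\eta}\beta^{-1/4},&&0<\alpha<1,\ \eta>0.\label{rate2}
\end{align}
\end{theorem}

It rests on an effective equation for $u-v$.

\begin{theorem}\label{thm:eff}
Consider a uniformly bounded sequence of solutions of \eqref{s} with $\beta\to\infty$ and $u-v\to w\not\equiv0$. For every $\phi\in C^1(\overline\Omega)$ vanishing on $\partial\Omega$,
\[
J'(u-v)\phi=\sigma\eps\,\cP'(w)\phi+o(\eps).
\]
\end{theorem}

Parts (a) and (b) of Theorem \ref{thm:main} give a criterion valid for every $w$.

\begin{corollary}\label{cor:iff}
For every sign-changing solution $w$ of \eqref{p}, the pair $(w^+,w^-)$ is a uniform limit of positive solutions of \eqref{s} with potentials $\|p\|=O(\eps)$. It is such a limit, along some sequence $\beta\to\infty$, with $\|p\|=o(\eps)$ if and only if either $\ell=0$, or $\nabla\Phi_0(\xi_n)/|\nabla\Phi_0(\xi_n)|\to\ell/|\ell|$ for some $\xi_n\to0$.
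\end{corollary}

Now let $p=0$. We say that $w$ is \emph{attained} if $(w^+,w^-)$ is a uniform limit of solutions of \eqref{s} along some sequence $\beta\to\infty$. We say that $w$ \emph{persists} if there are positive solutions for all large $\beta$ with this limit.

\begin{corollary}\label{cor:exact}
Let $w$ be a sign-changing solution of \eqref{p}.
\begin{itemize}
\item[(i)] If $k=0$, then $w$ persists and \eqref{rate1}--\eqref{rate2} hold with $w_\xi=w$. Moreover $(u-v-w)/\eps\to w^1$ in $L^m(\Omega)$ for all $m<\infty$, where $w^1\not\equiv0$ is the very weak Dirichlet solution of $\cL w^1=\sigma\cP'(w)$.
\item[(ii)] Suppose that all $w_\xi$ solve \eqref{p}, so that they form a non-degenerate critical manifold $\mathcal M$ of $J$. If $w$ is attained, it is a critical point of $\cP|_{\mathcal M}$. If it is an isolated critical point of nonzero index, for instance a non-degenerate one or an extremum, it persists.
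\item[(iii)] Suppose that $k=1$ and $\ell\ne0$. Then $w$ is attained if and only if it persists, and this happens if and only if $\ell\,\Phi_0'$ takes positive values arbitrarily close to $0$.
\end{itemize}
\end{corollary}

\begin{remark}
Part (i) contains the theorem of \cite{KPV} and its conjectured extension to $N\ge3$, and shows that the rate is sharp. Where the nodal set is regular, $w^1$ jumps by $\frac32\sigma|\nabla w|^{1/2}$ and $\partial_\nu w^1$ jumps by $\frac12\sigma|\nabla w|^{-1/2}D^2w(\nu,\nu)$. The second jump is absent from the matching conditions in the arXiv version of \cite{KPV}. In the radial case it can be confirmed by integrating $(u'^2+v'^2-\beta u^2v^2)'$ across the layer. We use no result of \cite{KPV}.
\end{remark}

\begin{remark}
We make no claim of uniqueness. We also do not decide the case $p=0$ when $\nabla\Phi_\eps$ takes values of size $o(\eps)$ but the degree condition in (c) fails. By (b), solutions then exist after adding potentials of size $o(\eps)$, so any obstruction is of higher order.
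\end{remark}

The following examples illustrate the possibilities.

\begin{example}
Let $f_i=\kappa s$, where $\kappa$ is a Dirichlet eigenvalue of $\Omega$ other than the first, and let $w$ be a corresponding eigenfunction. Then $J'(q)w=0$ for every $q\in H^1_0(\Omega)$, whereas $\cP'(w)w>0$. By Theorem \ref{thm:eff}, $w$ is not attained. So the question of \cite{KPV} has a negative answer in every domain.
\end{example}

\begin{example}
Let this eigenvalue be simple and take $f_i=\kappa s\mp s(s^2-w(x)^2)^2$. Then $k=1$, $\varphi_1=w$ and $\ell>0$. Testing \eqref{wxi} with $w$ gives $\Phi_0'(\xi)=\lambda=\pm4\xi^2\int w^6+o(\xi^2)$. For both signs $w$ is an isolated solution of index zero, so the degree of \eqref{p} gives no information. With the lower sign $w$ is not attained. With the upper sign, (c) on each side of $0$, together with (a), gives two families of positive solutions at distance of exact order $\beta^{-1/8}$ from $(w^+,w^-)$.
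\end{example}

\begin{example}
Let $\Omega$ be the unit disk in $\mathbb C$, and let $\kappa$ be slightly below its second eigenvalue. Standard bifurcation gives a small solution $W$ of $-\Delta W=\kappa W+W^3$, odd in $x_2$ and even in $x_1$. Its nodal set is the real diameter, and its kernel is generated by rotations. Let $\Psi(x)=(x-a)/(1-ax)$ with $0<a<1$, and $f_i=|\Psi'(x)|^2(\kappa s+s^3)$. By conformal invariance, the functions $W(e^{-i\vartheta}\Psi)$ form a non-degenerate circle of solutions of \eqref{p}. On it
\[
\cP=(1-a^2)^{-1/2}\int_0^1|\nabla W(t)|^{3/2}\big(|1+ate^{i\vartheta}|+|1-ate^{i\vartheta}|\big)\,dt .
\]
The square of the bracket is $2+2a^2t^2+2|1-a^2t^2e^{2i\vartheta}|$, so $d\cP/d\vartheta$ has the sign of $\sin2\vartheta$. Hence exactly four solutions on the circle are attained, those with $\vartheta\in\frac\pi2\mathbb Z$.
\end{example}

The proof uses no approximate solution of the system. We regard $\mu=\beta uv(u-v)$ as a source in the equation for $u-v$. Near regular nodal points we estimate it with the stress tensor, in the spirit of Wang's harmonic approximation \cite{W}. A covering argument extends the estimate across the singular set and up to the boundary. Existence then follows by degree theory, as in \cite{DD} for Lotka--Volterra systems, where $\mu$ is absent. In one dimension, an energy correction of order $\beta^{-1/4}$ was obtained in \cite{AS}.

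Section \ref{sec:prel} collects facts on the layer and on the limit problem. Theorem \ref{thm:eff} is proved in section \ref{sec:mu}, and Theorem \ref{thm:main} and its corollaries in section \ref{sec:main}. Two auxiliary results are proved in sections \ref{sec:limit} and \ref{sec:lip}. We usually omit the index of a sequence and pass to subsequences freely. Constants $c,C>0$ do not depend on that index.

\section{The inner and the outer problem}\label{sec:prel}

\subsection{The ODE system}\label{sec:ode}
By \cite{BLWZ,BTWW} (see also \cite{AS}), the system $V_1''=V_1V_2^2$, $V_2''=V_2V_1^2$ on $\R$ has a positive solution, unique up to translation, scaling and reflection. We normalize it so that $V_2(t)=V_1(-t)$, $0<V_1'<1$, and
\[
V_1(t)=t+B+O(e^{-ct^2}),\qquad V_2(t)=O(e^{-ct^2})\qquad\text{as }t\to+\infty .
\]
These expansions can be differentiated. Wang \cite{W} proved that positive solutions of $\Delta U=UV^2$, $\Delta V=VU^2$ in $\R^N$ with at most linear growth are one dimensional. If one component of a nonnegative solution vanishes, the other is constant. Therefore:
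\begin{itemize}
\item[(W)] Every nonconstant, nonnegative, globally Lipschitz solution in $\R^N$ equals $b\bV(b(e\cdot x-t_0))$ for some $b>0$, $|e|=1$, $t_0\in\R$.
\end{itemize}
The Hamiltonian is conserved, so $V_1'^2+V_2'^2=1+V_1^2V_2^2$. Integrating $(V_1V_1'+V_2V_2')'=1+3V_1^2V_2^2$ we find
\begin{equation}\label{odeid}
\int_\R(V_1'-V_2'-1)=2B=\tfrac32\sigma .
\end{equation}
Since $V_2$ decreases, $V_1'(t)^2=2\int_{-\infty}^tV_2^2V_1V_1'\ge V_1^2V_2^2$. By symmetry, for $i=1,2$,
\begin{equation}\label{odeineq}
V_1V_2\le|V_i'|,\qquad V_i\le C(1+|t|)|V_i'| .
\end{equation}

\subsection{Local solutions}
Fix $\Lambda>0$. Locally Lipschitz nonlinearities are called \emph{admissible} if
\[
f_i(x,0)=0,\qquad|\partial_sf_i|\le\Lambda,\qquad|\nabla_xf_i|\le\Lambda s .
\]
After a cut-off at large $s$, ours are admissible for some $\Lambda$, also with potentials of bounded norm.

Let $G$ be $\R^N$, a half-space, or a set $(\Omega-x_0)/r$ with $0<r\le1$. A \emph{local solution} is a bounded pair $u,v\ge0$ which solves the differential equations in \eqref{s} in $G\cap B_2$, for some $\beta>0$ and some admissible $f_i$, and vanishes on $\partial G\cap B_2$. A \emph{limit solution} is defined in the same way from \eqref{p}. Both are extended by zero to $B_2$. Limit solutions bounded by $1$ are bounded in $C^{2,\alpha}(\overline G\cap B_t)$ for $t<2$. We set
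\[
q=u-v,\qquad\mu=\beta uv(u-v),\qquad g=f_1(x,u)-f_2(x,v),\qquad\text{so that}\quad-\Delta q=g+\mu .
\]
If $B_{2r}(y)\subset B_2$ and $m>0$, then $(u,v)(y+r\,\cdot)/m$ is again a local solution, with $\eps$ replaced by $\eps(rm)^{-1/2}$.

A \emph{Lipschitz sequence} is a sequence of local solutions with $\beta\to\infty$, bounded in $C^{0,1}_{loc}(B_2)$, along which $G$, $f_i$, $u$ and $v$ converge.

\begin{lemma}\label{lem:layer}
Along a Lipschitz sequence, on every compact $A\subset B_2$,
\begin{gather}
v+\eps|\nabla v|\le C\eps e^{-c(u/\eps)^2}\quad\text{where }u\ge v,\text{ and symmetrically},\label{tail}\\
\eps|\mu|+|\nabla u||\nabla v|+\beta u^2v^2+\eps^{-1}\big(\min(u,v)+u|\nabla v|+v|\nabla u|\big)\le Ce^{-|q|/\eps},\label{point}\\
\int_A\Big(\eps|\mu|+|\mu q|+|\nabla u||\nabla v|+\beta u^2v^2+\eps^{-1/2}(u|\nabla v|+v|\nabla u|)\Big)\le C\eps .\label{integ}
\end{gather}
\end{lemma}
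\begin{proof}
The extended functions satisfy $\Delta u\ge\beta uv^2-\Lambda u$ and $\Delta v\ge\beta vu^2-\Lambda v$. Hence $|\Delta u|$, $|\Delta v|$ and $\beta uv(u+v)$ have locally bounded mass.

Let $x\in A$ and $u(x)=t\eps\ge v(x)$. For $t\le1$, \eqref{tail} is trivial. For $t\ge1$ and a small fixed $\kappa$, we have $t\eps/2\le u\le2t\eps$ and $v\le 2t\eps$ in $B=B_{\kappa t\eps}(x)$. There $\Delta v=av$ with $a$ comparable to $t^2/\eps^2$. The mean value inequality, an exponential barrier and the gradient estimate give
\[
v(x)+\eps|\nabla v(x)|\le\frac{Ce^{-ct^2}}{|B|}\int_Bv\le\frac{Ce^{-ct^2}\eps^2}{|B|}\int_B\beta u^2v .
\]
The first inequality yields \eqref{tail}, and hence \eqref{point}.

On $E_j=A\cap\{u\ge v,\ j\le u/\eps<j+1\}$, $j\ge1$, the second inequality and Fubini's theorem give $\int_{E_j}(v+\eps|\nabla v|)\le Ce^{-cj^2}\eps^2$. On $E_j$ the integrand in \eqref{integ} is at most $Cj^3\eps^{-1}(v+\eps|\nabla v|)$, so we may sum in $j$. The region where $v\ge u$ and $v\ge\eps$ is symmetric.

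On $\{u,v<\eps\}$ the terms without gradients are at most $C\eps\beta uv(u+v)$. Testing $\Delta u$ with $(\eps-u)^+$ times a cut-off gives $\int_{A\cap\{u<\eps\}}|\nabla u|^2\le C\eps$, and likewise for $v$. The Cauchy--Schwarz inequality bounds the remaining terms.
\end{proof}

The next two facts are known in most cases of interest: see \cite{TT,DWZ,SZ2} for the first, and \cite{SZ} for the second in the interior when $N\le4$. Since we need them in every dimension, we prove them in sections \ref{sec:limit} and \ref{sec:lip}.

\begin{lemma}\label{lem:limit}
The limit of a Lipschitz sequence is $(w^+,w^-)$, where $w$ is a limit solution.
\end{lemma}

\begin{proposition}\label{prop:lip}
Local solutions with $u,v\le1$ satisfy $|\nabla u|+|\nabla v|\le C_t$ in $B_t$ for $t<2$, uniformly in $\beta>0$.
\end{proposition}

\subsection{The nodal set and the functional $\cP$}
Let $w$ be a limit solution. A point $y\in B_2$ is called
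\begin{itemize}
\item \emph{flat} if $y\in\Gamma(w)$;
\item \emph{singular} if $y\in\overline G$, $w(y)=|\nabla w(y)|=0$, and $w$ is not identically zero near $y$;
\item \emph{pure} otherwise.
\end{itemize}
Near a pure point $w$ does not change sign. If $w\ge0$ or $w\le0$, all points are pure by Hopf's lemma.

We use the following result of \cite{HS}. If $w$ is a nontrivial solution, in a connected open set, of a uniformly elliptic equation $a_{ij}\partial_{ij}w+b\cdot\nabla w+cw=0$ with $a_{ij}$ Lipschitz and $b,c$ bounded, then $\{w=|\nabla w|=0\}$ has Hausdorff dimension at most $N-2$. By odd reflection in normal coordinates this also applies at $\partial G$. Thus the closed set $\Sigma$ of singular points has dimension at most $N-2$. In particular, a nontrivial solution in $\Omega$ vanishes only on a null set.

Given $\theta>0$, any compact part of $\Sigma$ is therefore covered by finitely many balls $B_{r_j/4}(y_j)$, $y_j\in\Sigma$, such that
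\begin{equation}\label{cover}
\sum_jr_j^{N-3/2}\le\theta,\qquad|w|\le Cr_j^2\ \text{ in }B_{2r_j}(y_j),
\end{equation}
with $C$ independent of $\theta$. As in \cite{HP}, there are smooth functions $0\le\chi_j\le1$, supported in $B_{r_j}(y_j)$, with $|\nabla\chi_j|\le C/r_j$ and $\chi:=\sum\chi_j=1$ near the covered set. To obtain them, order the radii decreasingly, take cut-offs $\eta_j$, and mollify $\max_{i\le j}\eta_i-\max_{i<j}\eta_i$.

\begin{lemma}\label{lem:P}
For a limit solution $w$ and $B_{2r}(y)\subset B_2$,
\begin{equation}\label{Q}
\int_{\Gamma(w)\cap B_r(y)}\big(r^{-1}|\nabla w|^{1/2}+|\nabla w|^{-1/2}|D^2w|\big)\le Cr^{N-5/2}\sup_{B_{2r}(y)}|w|^{1/2}.
\end{equation}
Among nontrivial solutions of problems \eqref{p} with admissible nonlinearities, $\cP'(w)\phi$ is continuous in $(w,\phi)\in C^2(\overline\Omega)\times C^1(\overline\Omega)$. If $t\mapsto w_t$ is a curve of such solutions, continuous in $C^2$ and continuously differentiable in $C^1$, then $\frac d{dt}\cP(w_t)=\cP'(w_t)\dot w_t$.
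\end{lemma}
\begin{proof}
Write $a=|\nabla w|$. Let $Q(\tau)$ be the supremum, over limit solutions with $|w|\le1$, of the integral of $a^{1/2}+a^{-1/2}|D^2w|$ over $\Gamma(w)\cap B_1\cap\{a>\tau\}$. It is finite by the $C^2$ bound. By scaling, it suffices for \eqref{Q} to bound $Q(\tau)$ as $\tau\to0$. Also by scaling, if $|w|\le m\le r$ in $B_{2r}(y)$, the same truncated integral over $B_r(y)$ is at most $Q(\tau)r^{N-5/2}m^{1/2}$.

Suppose that $Q(\tau_n)\to\infty$. Choose $w_n$ whose integrals are at least $Q(\tau_n)/2$, converging in $C^2_{loc}$ to $w$. For large $n$ the balls \eqref{cover} contribute at most $C\theta Q(\tau_n)$. A small ball around a flat point contributes a bounded amount. A small ball around a pure point contributes $o(Q(\tau_n))$ if $w\equiv0$ there, and nothing otherwise. Finitely many of these balls cover $\overline B_1$, and for small $\theta$ we reach a contradiction.

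By \eqref{Q}, the balls \eqref{cover} contribute at most $C\theta\|\phi\|_{C^1}$ to $\cP'(\tilde w)\phi$, for all solutions $\tilde w$ near $w$. Outside them the nodal sets are regular and vary continuously. This proves continuity.

Finally let $\vartheta(a)=a^{3/2}\eta(a/\tau)$, where $\eta$ is smooth, $\eta=0$ on $[0,1]$ and $\eta=1$ on $[2,\infty)$. The nodal set moves with normal speed $-\dot w/a$, and $\Delta w=0$ on it. Hence
\[
\frac d{dt}\int_{\Gamma(w_t)}\vartheta(a)=\int_{\Gamma(w_t)}\Big(\vartheta'(a)\partial_\nu\dot w-\Big(\frac{\vartheta'(a)}a-\frac{\vartheta(a)}{a^2}\Big)D^2w(\nu,\nu)\,\dot w\Big).
\]
Integrate in $t$ and let $\tau\to0$, using \eqref{Q} for dominated convergence.
\end{proof}

\section{The interaction term}\label{sec:mu}

For an open set $A$, let $[\mu]_A$ be the supremum of $\int\mu\phi$ over Lipschitz functions $\phi$ which vanish outside $A\cap G$ and satisfy $|\nabla\phi|\le1$. Let $A$ be a ball of radius $r\le1$, and let $-\Delta\zeta=\mu$ in $A\cap G$ with zero boundary values. Then
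\begin{equation}\label{dual}
\|\zeta\|_{L^1}\le Cr[\mu]_A .
\end{equation}
Indeed, $A\cap G$ satisfies an exterior sphere condition, so the Dirichlet solution of $-\Delta\phi=\operatorname{sign}\zeta$ has $|\nabla\phi|\le Cr$.

\subsection{The stress tensor near a flat point}\label{sec:flat}
Consider a Lipschitz sequence, and a flat point $y$ of its limit $w$. Write $B^t=B_{tr_0}(y)$. After a rotation we may choose $r_0$ so that $\overline{B^8}\subset G\cap B_2$ and $\partial_Nw>0$ on $\overline{B^8}$. Decompose
\[
q=h+z,\qquad-\Delta z=\mu\ \text{ in }B^4,\qquad z=0\ \text{ on }\partial B^4 .
\]
Then $-\Delta h=g$, and $g$ is uniformly Lipschitz. So $h\to w$ uniformly in $B^4$ and in $C^2(\overline{B^3})$. Consequently $z\to0$ uniformly, and $|\nabla z|\le C$ in $B^3$. Define
\[
\cT=\nabla z\otimes\nabla z+\nabla u\otimes\nabla v+\nabla v\otimes\nabla u-\Big(\frac12|\nabla z|^2+\nabla u\cdot\nabla v+\frac\beta2u^2v^2\Big)\Id .
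\]
Taking the divergence gives
\[
\dv\cT=-\mu\nabla z+(\Delta u-\beta vu^2)\nabla v+(\Delta v-\beta uv^2)\nabla u=\mu\nabla h-f_1(x,u)\nabla v-f_2(x,v)\nabla u .
\]
Thus, for every Lipschitz vector field $X$ supported in $B^3$,
\begin{equation}\label{poh}
\int\mu\,\nabla h\cdot X=-\int\cT:\nabla X+\int\big(f_1(x,u)\nabla v+f_2(x,v)\nabla u\big)\cdot X .
\end{equation}
By \eqref{integ} the last integral is $O(\eps^{3/2}\|X\|_\infty)$.

\begin{lemma}\label{lem:flat}
We have $[\mu]_{B^1}\le C\eps+o(1)[\mu]_{B^4}$.
\end{lemma}
\begin{proof}
Let $m=\eps+[\mu]_{B^4}$. By \eqref{dual}, $\int z^2\le\|z\|_\infty\|z\|_{L^1}=o(m)$. For a cut-off $\eta\ge0$ supported in $B^3$, \eqref{integ} gives
\begin{equation}\label{cacc}
\int\eta|\nabla z|^2=\int\eta\mu(q-h)+\frac12\int z^2\Delta\eta=-\int\eta\mu h+O(\eps)+o(m).
\end{equation}
In particular $\int_{B^2}|\nabla z|^2\le Cm$.

Now take $\eta$ supported in $B^2$ and equal to $1$ on $B^1$. For $0<\theta<1$ let $h_\theta=\max(-\theta,\min(h,\theta))$. By \eqref{point}, $\int\eta\mu(h-h_\theta)=o(\eps)$. Put $e=\nabla h/|\nabla h|$. The field $X=\eta h_\theta\nabla h/|\nabla h|^2$ satisfies $\nabla X=\eta\mathbf 1_{\{|h|<\theta\}}e\otimes e+O(\theta)$. Since $(e\cdot\nabla z)^2-\frac12|\nabla z|^2\le\frac12|\nabla z|^2$, \eqref{poh} and \eqref{integ} give
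\[
-\int\eta\mu h_\theta\le\frac12\int\eta|\nabla z|^2+C\theta m+C\eps,
\]
with $C$ independent of $\theta$. We insert this in \eqref{cacc}. As $\theta$ is arbitrary, $\int_{B^1}|\nabla z|^2\le C\eps+o(m)$. To conclude, apply \eqref{poh} with $X=\phi\nabla h/|\nabla h|^2$, where $\phi$ is a test function for $[\mu]_{B^1}$.
\end{proof}

\subsection{An a priori estimate}
For a local solution put $\Pi(y,r)=\big(\sup_{B_r(y)}u\cdot\sup_{B_r(y)}v\big)^{1/4}$.

\begin{proposition}\label{prop:K}
There is a constant $K$ such that, for all local solutions and all $B_{2r}(y)\subset B_2$,
\begin{equation}\label{K}
[\mu]_{B_r(y)}\le K\eps\,r^{N-3/2}\,\Pi(y,2r).
\end{equation}
\end{proposition}
\begin{proof}
The inequality is invariant under scaling. Let $K_n$ be the best constant for $y=0$, $r=1$, among local solutions with $u,v\le1$ and $\beta\le n$. It is finite, because $|\mu|\le\beta\,\Pi(0,2)$. For these solutions \eqref{K} holds with $K_n$ on every ball, since zooming in lowers $\beta$.

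Suppose that $K_n\to\infty$. Choose such solutions with $[\mu]_{B_1}\ge\frac12K_n\eps\,\Pi(0,2)>0$. Increasing the amplitude lowers $\beta$, so we may assume that $\sup v\le\sup u=1$. Necessarily $\beta\to\infty$, and by Proposition \ref{prop:lip} we have a Lipschitz sequence, with limit $w$. We claim that
\begin{equation}\label{pure}
\begin{gathered}
\Pi(y,2r)=o(\Pi(0,2))\quad\text{if $y$ is pure and $r$ is small},\\
\Pi(0,2)\ge c\quad\text{if some point is not pure}.
\end{gathered}
\end{equation}
If $\Pi(0,2)\ge c$, this is clear, since one component tends to zero near a pure point. If $\Pi(0,2)\to0$, then $w\ge0$ and all points are pure. Near $y$, either $w\equiv0$ and $u\to0$, or $w>0$ in $G$. In the latter case the absorption term $\beta u^2v$ forces $v/\sup v\to0$ almost everywhere near $y$. The convergence is uniform on a smaller ball, because $\Delta v\ge-\Lambda v$. This proves \eqref{pure}.

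Let $\phi$ be a test function for $[\mu]_{B_1}$, and use \eqref{cover} for $\Sigma\cap\overline B_1$. For large $n$ we have $\Pi(y_j,2r_j)\le Cr_j$. Also $|\nabla(\phi\chi_j)|\le C/r_j$. Hence
\begin{equation}\label{singsum}
\Big|\int\mu\phi\chi\Big|\le CK_n\eps\sum_jr_j^{N-3/2}\le C\theta K_n\eps .
\end{equation}
Split $\phi(1-\chi)$ by a fixed partition of unity subordinate to small balls around pure and flat points. By \eqref{pure} and Lemma \ref{lem:flat}, each piece contributes $o(K_n\eps\,\Pi(0,2))$. Therefore $[\mu]_{B_1}\le(C\theta+o(1))K_n\eps\,\Pi(0,2)$, which is a contradiction for small $\theta$.
\end{proof}

\subsection{The layer at a flat point}
We return to the setting of section \ref{sec:flat} and put $d=\eps+|q|$.

\begin{lemma}\label{lem:struct}
For large $\beta$ we have, in $B^2$,
\begin{equation}\label{struct}
|\nabla z|\le C\eps/d,\qquad|\cT|\le C\eps^2/d^2,\qquad\partial_Nq\ge c .
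\end{equation}
If $x_n\in B^2$, $x_n\to x_0$ and $q(x_n)=O(\eps)$, then a subsequence of $(u,v)(x_n+\eps\,\cdot)/\eps$ converges in $C^1_{loc}$ to $b\bV(b(\nu\cdot x-t_0))$, where $b^2\nu=\nabla w(x_0)$.
\end{lemma}
\begin{proof}
Fix $x\in B^2$, a small constant $\kappa$, and $\kappa d(x)\le r\le r_0$. By \eqref{point}, $u+v\le Cr$ in $B_{2r}(x)$. So \eqref{K} gives $[\mu]_{B_r(x)}\le C\eps r^{N-1}$. Let $z_r$ solve $-\Delta z_r=\mu$ in $B_r(x)$ with zero boundary values. By \eqref{dual}, $\|z_r\|_{L^1}\le C\eps r^N$ and $\|z\|_{L^1}\le C\eps$. The differences of these functions are harmonic. Summing the gradient estimates over dyadic radii gives
\begin{equation}\label{zr}
|\nabla(z-z_r)|\le C\eps/r\quad\text{in }B_{r/2}(x).
\end{equation}
For $r=\kappa d(x)$ we have $|q|\ge d(x)/2-\eps$ in $B_r(x)$. By \eqref{point},
\begin{equation}\label{near}
|\mu|\le C\eps/d(x)^2\quad\text{in }B_{\kappa d(x)}(x).
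\end{equation}
Hence $|\nabla z_r(x)|\le C\eps/d(x)$. This proves the first bound in \eqref{struct}, and the second follows from \eqref{point}.

The rescaled solutions converge to a nonnegative, globally Lipschitz, entire solution $(U,V)$. By \eqref{zr} and the $L^1$ bound on $z_r$, the function $U-V-\nabla w(x_0)\cdot x$ has bounded mean oscillation on large balls centered at $0$. So $(U,V)$ is not constant, (W) applies, and $b^2e=\nabla w(x_0)$.

Finally, $\partial_Nq\ge c$ holds where $|q|\ge M\eps$, with $M$ large, by the bound on $\nabla z$. Where $|q|\le M\eps$ it follows from the convergence just proved, since $V_1'-V_2'>0$.
\end{proof}

Integrating along vertical lines, we get for every ball $B_s\subset B^2$ of radius $s$
\begin{equation}\label{vert}
\int_{B_s}\frac{\eps^2}{d^2}\le C\eps s^{N-1},\qquad\int_{B_s}\frac\eps d\le Cs^{N-1}\sqrt{\eps s},
\end{equation}
the second inequality by Cauchy--Schwarz. By Morrey's lemma, $|z(x)-z(y)|\le C\sqrt{\eps|x-y|}$ in $B^1$.

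\begin{lemma}\label{lem:ident}
(i) If $\phi\in C^1_c(B^1)$, then $\eps^{-1}\int\mu\phi\to\sigma\cP'(w)\phi$. \ (ii) $|z(y)|\le C\eps$.
\end{lemma}
\begin{proof}
(i) We use \eqref{poh} with the field $\phi\nabla h/|\nabla h|^2$, which tends in $C^1$ to $X=\phi\nabla w/|\nabla w|^2$. On the profile with $b=1$ we have $\nabla z=z'\nu$, where $z'=V_1'-V_2'-1$. By the Hamiltonian identity,
\[
\cT=(z'-V_1^2V_2^2)\Id+(V_1^2V_2^2-2z')\,\nu\otimes\nu .
\]
By \eqref{odeid} its integral across the layer is $\sigma(\Id-\frac52\nu\otimes\nu)$. For general $b$ this is multiplied by $b^3=|\nabla w|^{3/2}$.

On a vertical line that crosses $\Gamma(w)$ in $B^2$, let $\eps t$ be the height above the zero of $q$. Then $|\cT|\le C/(1+t^2)$ by \eqref{struct}. On the other lines $\cT=O(\eps^2)$ in $B^1$. Lemma \ref{lem:struct} and dominated convergence, first in $t$ and then in the horizontal variables, give
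\[
\frac1\eps\int\mu\phi\to\sigma\int_{\Gamma(w)}|\nabla w|^{3/2}\Big(\frac52\,\nu\cdot(\nabla X)\nu-\dv X\Big).
\]
Put $a=|\nabla w|$ and $w_{\nu\nu}=D^2w(\nu,\nu)$. On $\Gamma(w)$, where $\Delta w=0$,
\[
\nu\cdot(\nabla X)\nu=\frac{\partial_\nu\phi}a-\frac{\phi\,w_{\nu\nu}}{a^2},\qquad\dv X=\frac{\partial_\nu\phi}a-\frac{2\phi\,w_{\nu\nu}}{a^2}.
\]
This gives \eqref{defP}.

(ii) Put $d_0=d(y)$, $r=|x-y|$ and $s=r+d_0$. Let $\phi$ be the fundamental solution with pole $y$, smoothed radially inside $B_{\kappa d_0}(y)$ and multiplied by a fixed radial cut-off supported in $B^1$. By \eqref{near} and $\|z\|_{L^1}\le C\eps$, we have $z(y)=\int\mu\phi+O(\eps)$. Moreover
\[
|\phi|\le Cs^{3/2-N},\qquad|\nabla\phi|\le Crs^{-N},\qquad|D^2\phi|\le Cs^{-N}.
\]
Since $\phi$ is radial, $|\nabla h\cdot\nabla\phi|\le Cs^{-N}(|h-h(y)|+r^2)$. With $e=\nabla h/|\nabla h|$, take
\[
X=|\nabla h|^{-2}\Big(\phi\nabla h-(h-h(y))\big(\nabla\phi-(e\cdot\nabla\phi)e\big)\Big).
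\]
Then $\nabla h\cdot X=\phi$. The second term of $X$ cancels the tangential derivatives of $\phi$ in the symmetric part of $\nabla X$. Therefore
\[
|X|+|\nabla X+\nabla X^T|\le C\big(s^{3/2-N}+s^{-N}|h-h(y)|\big),\qquad|h-h(y)|\le d+d_0+C\sqrt{\eps s}.
\]
Both $|\cT|$ and $u|\nabla v|+v|\nabla u|$ are at most $C\eps^2/d^2$. Using \eqref{poh} and \eqref{vert} on dyadic shells, we obtain
\[
\Big|\int\mu\phi\Big|\le C\eps\sum_{j\ge0,\ s=2^jd_0\le C}\Big(s^{1/2}+\frac{d_0}s+\sqrt{\frac\eps s}\Big)\le C\eps .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:eff}}
We first pass to a pointwise bound. For a local solution with $0\in G$, let $\zeta_r$ solve $-\Delta\zeta_r=\mu$ in $G\cap B_r$ with zero boundary values.

\begin{lemma}\label{lem:sup}
There is a constant $K'$ such that $|\zeta_1(0)|\le K'\eps\,\Pi(0,2)$.
\end{lemma}
\begin{proof}
Let $K_n'<\infty$ be the best constant for $u,v\le1$ and $\beta\le n$. Suppose that $K'_n\to\infty$, and choose an almost extremal Lipschitz sequence as in Proposition \ref{prop:K}. The zero extension of $|\zeta_1-\zeta_r|$ is subharmonic in $B_r$. So \eqref{dual}, \eqref{K} and scaling give
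\[
|\zeta_1(0)|\le C_r\eps\,\Pi(0,2)+|\zeta_r(0)|,\qquad|\zeta_r(0)|\le K_n'\eps r^{-1/2}\Pi(0,2r).
\]
If $0$ is pure, \eqref{pure} gives $\zeta_r(0)=o(K'_n\eps\,\Pi(0,2))$. Otherwise $\Pi(0,2)\ge c$. If $0$ is singular, then $\limsup r^{-1/2}\Pi(0,2r)\le Cr^{1/2}$. If $0$ is flat, then $|\zeta_{4r_0}(0)|\le C\eps$ by Lemma \ref{lem:ident}(ii). In each case a small fixed $r$ contradicts the choice of the sequence.
\end{proof}

For a pair $u,v\ge0$ on $\Omega$, and the nonlinearities in \eqref{s} without potentials, define
\[
R=\mu+f_1(x,u)-f_2(x,v)-f(x,q),\qquad\psi=(-\Delta)^{-1}R,
\]
with Dirichlet conditions. Note that $|R-\mu|\le2\Lambda\min(u,v)$. For solutions of \eqref{s} we have $-\Delta q=f(x,q)+R$. So Theorem \ref{thm:eff} is contained in part (ii) below.

\begin{proposition}\label{prop:glob}
Consider a uniformly bounded sequence of solutions of \eqref{s}, with potentials of bounded norm, and with $\beta\to\infty$.
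\begin{itemize}
\item[(i)] We have $\min(u,v)\le C\eps$ and $\|\psi\|_\infty\le C\eps$. This remains true if the equations hold only outside a compact set $A\subset\Omega$, provided that $|\mu|+\min(u,v)\le\eps$ in a fixed neighborhood of $A$.
\item[(ii)] Let $q\to w\not\equiv0$, and let $\phi_n\to\phi$ in $C^1(\overline\Omega)$ with $\phi_n=0$ on $\partial\Omega$. Then $\eps^{-1}\int R\phi_n\to\sigma\cP'(w)\phi$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) Cover $\overline\Omega$ by balls of a fixed small radius. Each of them either lies in the neighborhood of $A$, or carries a local solution on its double. Then \eqref{point} gives $\min(u,v)\le C\eps$. By \eqref{K} and a partition of unity, $[\mu]_\Omega\le C\eps$. So $(-\Delta)^{-1}\mu$ is $O(\eps)$ in $L^1$. On a ball around any point of $\Omega$, this function differs by a harmonic function from the local Dirichlet solution. As in Lemma \ref{lem:sup}, that difference is $O(\eps)$ at the center. The local solution is $O(\eps)$ there by Lemma \ref{lem:sup}, or trivially near $A$.

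(ii) Since $\{w=0\}$ is null, \eqref{point} gives $\int|R-\mu|=o(\eps)$. Since $[\mu]_\Omega\le C\eps$, we may take $\phi_n=\phi$. Use \eqref{cover} for the singular set of $w$ in $\overline\Omega$. By \eqref{singsum} and \eqref{Q}, both $\eps^{-1}\int\mu\phi\chi$ and $\cP'(w)(\phi\chi)$ are $O(\theta)$. Split $\phi(1-\chi)$ by a partition of unity. Near flat points apply Lemma \ref{lem:ident}(i). Near pure points $\Pi\to0$, so the contribution is $o(\eps)$ by \eqref{K}. Finally let $\theta\to0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Put $M=\|w\|_\infty+3$. We modify $f_i$ for $s\ge M-1$ so that $f_i=0$ for $s\ge M$, and choose $\Lambda$ so that the $f_i$ are admissible. Let $C_0$ be the space of continuous functions on $\overline\Omega$ that vanish on $\partial\Omega$.

\subsection{The reduction}\label{sec:red}
Consider the map of $C_0\times\R^k$ into itself
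\[
(Z,\lambda)\longmapsto\Big(Z-(-\Delta)^{-1}\big(f(x,Z)+\lambda\cdot\rho\big),\ \int(Z-w)\rho\Big).
\]
If $\{Z=0\}$ is null, then for every $m<\infty$
\begin{equation}\label{strict}
\|f(x,Z')-f(x,Z'')-f_s(x,Z)(Z'-Z'')\|_{L^m}=o(\|Z'-Z''\|_\infty)\quad\text{as }Z',Z''\to Z .
\end{equation}
So the map is strictly differentiable at such points. Its derivative at $(w,0)$ is a compact perturbation of the identity, and is injective by the choice of $\rho$. Hence the map has a Lipschitz local inverse
\[
(\psi,\xi)\longmapsto\big(Z(\psi,\xi),\lambda(\psi,\xi)\big),\qquad\|\psi\|_\infty\le\tau_0,\quad|\xi|\le\xi_0,
\]
and $w_\xi=Z(0,\xi)$.

For small $\xi_0$, $|w_\xi|$ is bounded below on the support of $\rho$. So $w_\xi$ solves \eqref{p} with potentials of bounded norm, and $\{w_\xi=0\}$ is null. By \eqref{strict} and elliptic regularity, $\xi\mapsto w_\xi$ is continuous in $C^2(\overline\Omega)$ and continuously differentiable in $W^{2,m}\subset C^1(\overline\Omega)$, $m>N$. The derivatives $\phi_j=\partial w_\xi/\partial\xi_j$ satisfy
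\begin{equation}\label{phij}
-\Delta\phi_j=f_s(x,w_\xi)\phi_j+\partial_j\lambda(0,\xi)\cdot\rho,\qquad\int\rho_i\phi_j=\delta_{ij},
\end{equation}
and $\phi_j=\varphi_j$ at $\xi=0$. By Lemma \ref{lem:P}, $\Phi_\eps$ is of class $C^1$, and
\begin{equation}\label{gradPhi}
\partial_j\Phi_\eps(\xi)=\lambda_j(0,\xi)-\sigma\eps\,\cP'(w_\xi)\phi_j .
\end{equation}

\begin{lemma}\label{lem:lambda}
Consider a sequence as in Proposition \ref{prop:glob}, and points $|\xi|\le\xi_0$ such that $q-w_\xi\to0$ uniformly. Then $\lambda(\psi,\xi)=\nabla\Phi_\eps(\xi)+o(\eps)$.
\end{lemma}
\begin{proof}
We may assume that $\xi$ converges. Put $Z=Z(\psi,\xi)$. By Proposition \ref{prop:glob}(i), $\|Z-w_\xi\|_\infty\le C\eps$. Also $\int(Z-w_\xi)\rho=0$ and
\begin{equation}\label{diff}
-\Delta(Z-w_\xi)=f(x,Z)-f(x,w_\xi)+\big(\lambda(\psi,\xi)-\lambda(0,\xi)\big)\cdot\rho+R .
\end{equation}
Test with $\phi_j$, and use \eqref{phij} and \eqref{strict}. This gives $\lambda_j(\psi,\xi)=\lambda_j(0,\xi)-\int R\phi_j+o(\eps)$. We conclude by Proposition \ref{prop:glob}(ii), Lemma \ref{lem:P} and \eqref{gradPhi}.
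\end{proof}

\subsection{An auxiliary system}
Choose nonempty compact sets $A_\pm\subset\{\pm w>0\}$ which are closures of smooth open sets, and whose interiors together contain the support of $\rho$. Since $\{w=0\}$ is null, we can make $D=\Omega\setminus(A_+\cup A_-)$ so small in measure that its first Dirichlet eigenvalue exceeds $\Lambda$. Decreasing $\tau_0$ and $\xi_0$, we may assume that
\[
\pm Z(\psi,\xi)\ge c_0>0\ \text{ on }A_\pm,\qquad\|Z(\psi,\xi)-w\|_\infty\le1 .
\]
Let $\mathcal B=\{(u,v)\in C_0^2:0\le u,v\le M\}$. For $(u,v)\in\mathcal B$, let $\hat\psi$ be the radial projection of $\psi$ onto the ball $\|\psi\|_\infty\le\tau_0$. For given $\xi$ put $Z=Z(\hat\psi,\xi)$ and $\lambda=\lambda(\hat\psi,\xi)$. We consider the problem
\begin{equation}\label{aux}
\left\{\begin{aligned}
-\Delta u&=f_1(x,u)-\beta uv^2\ \text{ in }\Omega\setminus A_+,&\qquad u&=\min(v,1)+Z\ \text{ on }A_+,\\
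-\Delta v&=f_2(x,v)-\beta vu^2\ \text{ in }\Omega\setminus A_-,&\qquad v&=\min(u,1)-Z\ \text{ on }A_- .
\end{aligned}\right.
\end{equation}

We write it as a fixed point problem. Given $(u,v)\in\mathcal B$ and a continuous function $0\le\gamma\le M$ on $A_+$, let $S_1\gamma\in C_0$ equal $\gamma$ on $A_+$ and solve
\[
(-\Delta+\Lambda+\beta v^2)S_1\gamma=f_1(x,u)+\Lambda u\quad\text{in }\Omega\setminus A_+ .
\]
The right hand side lies in $[0,\Lambda M]$, so $0\le S_1\gamma\le M$. Define $S_2$ symmetrically, and set
\[
\mathcal F_\xi(u,v)=\Big(S_1\big(\min(S_2v,1)+Z\big),\ S_2\big(\min(S_1u,1)-Z\big)\Big).
\]
For fixed $\beta$, the functions $Z$, $S_2v|_{A_+}$ and $S_1u|_{A_-}$ stay in compact sets, by elliptic regularity. So $(\xi,u,v)\mapsto\mathcal F_\xi(u,v)$ is a continuous compact map into $\mathcal B$. At a fixed point $S_1u=u$ and $S_2v=v$, so \eqref{aux} holds.

\begin{lemma}\label{lem:aux}
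For large $\beta$, uniformly in $|\xi|\le\xi_0$, every solution of \eqref{aux} in $\mathcal B$ satisfies $\hat\psi=\psi$ and $q=Z$. It is a positive solution of \eqref{s} with the potentials
\[
p_1=\mathbf 1_{A_+}\,\lambda\cdot\rho/u,\qquad p_2=-\mathbf 1_{A_-}\,\lambda\cdot\rho/v,
\]
and $\|p\|\le C|\lambda|$.
\end{lemma}
\begin{proof}
Take a sequence of solutions with $\beta\to\infty$. Since $u\ge c_0$ on $A_+$, absorption gives $v\to0$ locally uniformly in the interior of $A_+$. Since $\Delta v\ge-C$ near $A_+$, a barrier around an interior tangent ball shows that $v(x_n)\to0$ whenever $\dist(x_n,A_+)\to0$.

We claim that $u\ge c_0/2$ in a fixed neighborhood of $A_+$. Otherwise let $x_n$ be a point closest to $A_+$ with $u(x_n)=c_0/2$; its distance $d_n$ tends to zero. Dilate space by $1/d_n$ around $x_n$. The complement of $A_+$ converges to a half-space $H$. By Proposition \ref{prop:lip}, the solutions converge locally uniformly in $H$ to a bounded pair $(U,0)$. The function $U$ is harmonic: this follows from Lemma \ref{lem:limit} if $\beta d_n^2\to\infty$, and directly otherwise.

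In the strip $\{0<\dist(\cdot,A_+)<d_n\}$ we have $u\ge c_0/2\ge v$, so $q\ge0$ and $\mu\ge0$. After dilation, $-\Delta q\ge-o(1)$ there, while $q\ge c_0$ on $\partial A_+$. A barrier gives $\liminf U\ge c_0$ at $\partial H$. Hence $U\ge c_0$ in $H$, which contradicts $U(0)=c_0/2$.

It follows that $v\le e^{-c\sqrt\beta}$ in a fixed neighborhood of $A_+$. Similarly $u\le e^{-c\sqrt\beta}$ near $A_-$. By Proposition \ref{prop:glob}(i), $\|\psi\|_\infty\le C\eps$, so $\hat\psi=\psi$. Therefore
\[
-\Delta Z=f(x,Z)+\lambda\cdot\rho+R\ \text{ in }\Omega,\qquad-\Delta q=f(x,q)+R\ \text{ in }D,
\]
and $q=Z$ on $A_+\cup A_-\cup\partial\Omega$. In $D$ we have $\rho=0$, so $|\Delta(q-Z)|\le\Lambda|q-Z|$. By the choice of $D$, $q=Z$ everywhere.

Add the equation for $v$ to that for $q=Z$ in $\Omega\setminus A_-$. This gives $-\Delta u=f_1(x,u)-\beta uv^2+\lambda\cdot\rho$ there. Together with \eqref{aux}, this is the asserted equation for $u$ in all of $\Omega$. The same argument applies to $v$.

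Near $A_+$ the function $u$ is bounded below and $\Delta u$ is bounded, and likewise for $v$ near $A_-$. Hence $\|p\|\le C|\lambda|$. Positivity follows from the strong maximum principle. Finally $u,v\le|Z|+C\eps\le M-1$, so the modification of $f_i$ is inactive.
\end{proof}

\subsection{Conclusion of the proof}
For the solutions in (a),
\[
-\Delta q=f(x,q)+R+p_1u-p_2v .
\]
If $\tau$ is small, local uniqueness gives $q=Z(\psi+\psi',\xi)$ and $\lambda(\psi+\psi',\xi)=0$, where $\|\psi'\|_\infty\le C\|p\|$. Hence $\|q-w_\xi\|_\infty\le C\eps$ and $|\lambda(\psi,\xi)|\le C\|p\|$. For the solutions of \eqref{aux}, Lemma \ref{lem:aux} gives $\xi(u,v)=\xi$ and $\|q-w_\xi\|_\infty\le C\eps$.

Lemma \ref{lem:lambda} applies to every sequence of solutions of either kind. So there is a function $\omega(\eps)\to0$ such that all of them satisfy
\begin{equation}\label{omega}
|\lambda(\psi,\xi)-\nabla\Phi_\eps(\xi)|\le\eps\,\omega(\eps).
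\end{equation}
This proves (a). By Schauder's theorem $\mathcal F_\xi$ has a fixed point for every $\xi$. With Lemma \ref{lem:aux} and \eqref{omega} this proves (b), and also (c) for $k=0$.

For $k\ge1$ consider, on $\overline\cO\times\mathcal B$, the equations
\[
(u,v)=\mathcal F_\xi(u,v),\qquad t\,\lambda(\hat\psi,\xi)+(1-t)\nabla\Phi_\eps(\xi)=0,\qquad0\le t\le1 .
\]
By \eqref{omega} they have no solution with $\xi\in\partial\cO$. So the fixed point index on $\cO\times\mathcal B$, relative to the convex set $\R^k\times\mathcal B$, does not depend on $t$. At $t=0$ the second equation involves $\xi$ alone, and we may deform $\mathcal F_\xi$ linearly to a constant. The index is therefore $\deg(\nabla\Phi_\eps,\cO,0)\ne0$. At $t=1$ we obtain a solution of \eqref{aux} with $\lambda=0$, that is, with $p=0$. This proves (c).

We have $\|q-w_\xi\|_\infty+\|\min(u,v)\|_\infty\le C\eps$. This is \eqref{rate1} for $\alpha=0$, and interpolation with Proposition \ref{prop:lip} gives the other values of $\alpha$. On $\{|w_\xi|\ge\eta/2\}$ the smaller component and $R$ are exponentially small in H\"older norms, by \eqref{tail} and Schauder estimates. Interior estimates for \eqref{diff}, with the additional term $p_1u-p_2v$ in case (a), give \eqref{rate2}. \qed

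\begin{proof}[Proof of Corollary \ref{cor:iff}]
The first statement is (b) with $\xi=0$, since $\nabla\Phi_\eps(0)=-\sigma\eps\ell$. By (a) and (b), potentials of size $o(\eps_n)$ suffice exactly when $\nabla\Phi_{\eps_n}(\xi_n)=o(\eps_n)$ for some $\xi_n\to0$. This means that $\eps_n^{-1}\nabla\Phi_0(\xi_n)\to\sigma\ell$, which implies the stated condition. Conversely, take $\xi_n=0$ if $\ell=0$, and $\eps_n=|\nabla\Phi_0(\xi_n)|/(\sigma|\ell|)$ otherwise.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exact}]
(i) Existence is (c). By \eqref{rate1} and \eqref{rate2}, $(q-w)/\eps$ is bounded in $L^\infty$ and precompact in every $L^m$. By Theorem \ref{thm:eff} and \eqref{strict}, any limit satisfies $\int w^1\cL\phi=\sigma\cP'(w)\phi$ for all $\phi\in W^{2,m}\cap W_0^{1,m}$, $m>N$. This determines $w^1$. Taking $\phi=w$ shows that $w^1\not\equiv0$.

(ii) Here $\nabla\Phi_\eps=-\sigma\eps\nabla_\xi\cP(w_\xi)$. Apply (a) for necessity. For sufficiency apply (c) on arbitrarily small balls, and use a diagonal argument.

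(iii) Necessity follows from Corollary \ref{cor:iff}. Conversely, let $\ell\Phi_0'(\xi_j)>0$ with $\xi_j\to0$. Since $\ell\Phi_\eps'(0)=-\sigma\eps\ell^2$, part (c) applies, for small $\eps$, on the interval between $0$ and $\xi_j$. A diagonal argument concludes the proof.
\end{proof}

\section{Proof of Lemma \ref{lem:limit}}\label{sec:limit}

By \eqref{point} the limit is $(w^+,w^-)$, and $-\Delta w=g_0:=f(x,w)$ in $\{w\ne0\}$. As $g_0$ is Lipschitz, it suffices to show that $-\Delta w=g_0$ holds in the viscosity sense. By symmetry, we only have to exclude that a quadratic polynomial $\varphi$ touches $w$ from above at an interior point $x_0$ with $\Delta\varphi+g_0(x_0)<0$. We may assume that the contact is strict and that $D^2\varphi$ is invertible.

We may also assume that $\nabla\varphi(x_0)\ne0$, by a device familiar from degenerate equations (compare \cite{IS}). Suppose that $\nabla\varphi(x_0)=0$. For small $y$, the function $w-\varphi(\cdot-y)$ attains its maximum over a fixed small ball at a point $x_y$ near $x_0$. If $x_y\ne x_0+y$ for arbitrarily small $y$, we use this contact point instead. Otherwise $w(x)-w(x')\le C|x-x'|^2$ near $x_0$. Then $w$ is constant near $x_0$ and solves the equation there, a contradiction.

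Necessarily $w(x_0)=0$, so $\Delta\varphi<0$. Scaling the amplitude, we take $|\nabla\varphi(x_0)|=1$. Near $x_0$, the function $\varphi-w^+$ in $\{\varphi>0\}$ and the function $\varphi-w$ in $\{\varphi<0\}$ are nonnegative and strictly superharmonic. By Hopf's lemma both are at least $c|\varphi|$ in a smaller ball. So, for some $\gamma>1$,
\[
w\le\Theta(\varphi)\ \text{ near }x_0,\qquad\Theta(t)=\gamma^{-1}t^+-\gamma t^- .
\]
Add a small multiple of $|x-x_0|^2$ to $\varphi$. Then $\Delta\varphi=-\kappa<0$, and on every sufficiently small ball $B$ centered at $x_0$ we have $\gamma^{-1}<|\nabla\varphi|<\gamma$. Moreover $w<\Theta(\varphi-s_0)$ on $\partial B$ for all small $s_0>0$.

For $|s|\le s_0$ put $t=(\varphi+s)/\eps$ and
\[
\bar u=\gamma^{-1}\eps V_1(t)+\eps^3,\qquad\underline v=\gamma\eps V_2(t)-\eps^3 .
\]
The equations for $\bV$ and the bounds on $|\nabla\varphi|$ give
\begin{align*}
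-\Delta\bar u+\beta\bar u(\underline v^+)^2-\Lambda\bar u&\ge\gamma^{-1}(\kappa V_1'-\Lambda\eps V_1)-2\eps V_1V_2+\eps^3\big(\beta(\underline v^+)^2-\Lambda\big),\\
\Delta\underline v-\beta\underline v\,\bar u^2-\Lambda\underline v&\ge\gamma\big(\kappa|V_2'|-(\Lambda\eps+\eps^3)V_2\big)-2\eps V_1V_2 .
\end{align*}
By \eqref{odeineq}, $\eps V_i\le C(\eps+|\varphi+s|)|V_i'|$ and $V_1V_2\le|V_i'|$. The last term in the first line is positive for $t\le0$. For $t\ge0$ it is at least $-\Lambda\eps^3$, while $V_1'\ge c$. So both right hand sides are positive in $B$ when $B$, $s_0$ and $\eps$ are small.

As $\beta\to\infty$, $(\bar u,\underline v)$ tends uniformly to $(\Theta(\varphi+s)^+,\Theta(\varphi+s)^-)$. On compact sets where $w<0$ we have $u<\eps^3$, by \eqref{tail}. On compact sets where $\varphi+s>0$ we have $\underline v<0$. Hence, for large $\beta$,
\[
u<\bar u\quad\text{and}\quad v>\underline v
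\]
hold on $\partial B$ for all $|s|\le s_0$, and in $\overline B$ for $s=s_0$.

Now decrease $s$. At a first interior contact of $u$ with $\bar u$ we would have
\[
\Delta u\le\Delta\bar u<\beta\bar u(\underline v^+)^2-\Lambda\bar u\le\beta uv^2-f_1(x,u)=\Delta u,
\]
which is absurd. The second inequality excludes a contact of $v$ with $\underline v$ in the same way. So the ordering holds at $s=-s_0$. In the limit $w(x_0)\le\Theta(-s_0)<0$, a contradiction. \qed

\section{The uniform Lipschitz bound}\label{sec:lip}

We prove Proposition \ref{prop:lip}. We use only (W) and Lemmas \ref{lem:layer}, \ref{lem:limit} and \ref{lem:flat}, whose proofs do not rely on it. It suffices to bound the gradient in $B_1$ when $G\supset B_2$. Indeed, $\Delta u,\Delta v\ge-\Lambda$ implies $u+v\le C_t\dist(\cdot,\partial G)$ in $B_t$, and one applies the interior bound after scaling.

Suppose that the maximum over $B_{3/2}$ of $(\frac32-|x|)\max(|\nabla u|,|\nabla v|)$ is unbounded along a sequence. Rescaling around a maximum point, we obtain local solutions in $B_2$ with
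\[
|\nabla u|,|\nabla v|\le2,\qquad\max(|\nabla u(0)|,|\nabla v(0)|)=1,\qquad\sup(u+v)\to0 .
\]
By elliptic estimates $\beta\to\infty$, so $\delta:=\eps+|q(0)|\to0$. Let $\eta_r$ be a smooth radial mollifier supported in $B_r$, and put $a(r)=|\int\eta_r\nabla q|$.

If $\delta/\eps$ is bounded, the blow-up at scale $\eps$ is given by (W), with $b^2\ge1$ because $|V_i'|<1$. If $\delta/\eps\to\infty$, the blow-up of $q$ at scale $\delta$ is entire, Lipschitz and harmonic by Lemma \ref{lem:limit}, hence affine. It does not vanish at $0$, so by \eqref{tail} and \eqref{point} the convergence is $C^1$ near $0$, and the slope is $1$.

In both cases there are radii $r_-\to0$ with $r_-/\delta\to\infty$ and $a(r_-)\ge3/4$. Since $a(r)\le C\sup|q|/r$, there is a first radius $r_+>r_-$ with $a(r_+)=1/2$, and $r_+\to0$.

For any choice of $r\in[r_-,r_+]$, the blow-up of $q$ at scale $r$ is linear with slope at least $1/2$, again by Lemma \ref{lem:limit}. The rescaled $\mu$ has locally bounded mass and tends to zero in distributions. Put $m(r)=r^{-N}[\mu]_{B_r}$. Lemma \ref{lem:flat} applies to every such choice of radii. So, for large $\beta$ and uniformly in $r\in[r_-,r_+]$,
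\[
m(4r)=o(1),\qquad m(r)\le C\eps/r+\tfrac12m(4r).
\]
Summing over $r_j=4^jr_-\le r_+$, $j\ge0$, gives $\sum_jm(4r_j)\le C\eps/r_-+o(1)=o(1)$.

For $r\le r'\le4r$ we can write $\eta_r-\eta_{r'}=\Delta\phi$, with $\phi$ radial, supported in $B_{4r}$, and $|D^2\phi|\le Cr^{-N}$. Then
\[
|a(r)-a(r')|\le\Big|\int(g+\mu)\nabla\phi\Big|\le Cr+Cm(4r).
\]
Adding these bounds we find $|a(r_-)-a(r_+)|=o(1)$. This contradicts $a(r_-)-a(r_+)\ge1/4$. \qed

\end{document}
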